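# A short proof of Temur's restriction estimate in $\mathbb R^6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Temur proved the $L^\infty\to L^p$ extension estimate for positively curved hypersurfaces in $\mathbb R^6$ when $p>18/7-2/735$. We give a short proof, valid in the larger range $p>74/29$. Its only non-elementary input is the multilinear restriction theorem of Bennett, Carbery and Tao. It needs no Kakeya maximal theorem, Bourgain–Demeter decoupling, polynomial partitioning or $\varepsilon$-removal lemma.

## 1. Introduction

**Theorem 1.** *Let $S\subset\mathbb R^6$ be a smooth compact hypersurface with positive definite second fundamental form and surface measure $\sigma$. For $74/29<p<\infty$,*
$$\int_{\mathbb R^6}|\widehat{f\,d\sigma}|^p\le C_{p,S}\,\|f\|_2^2\,\|f\|_\infty^{p-2}.$$
*In particular, $\|\widehat{f\,d\sigma}\|_p\lesssim\|f\|_\infty$ for all $p>74/29$.*

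Since $74/29=2.5517\ldots$ and $18/7-2/735=2.5687\ldots$, this contains the main theorem of [Te].

### Previous results

Stein's conjectured range is $p>12/5$. Bourgain and Guth [BG] obtained $p>18/7$ from the multilinear restriction theorem [BCT]. The following proofs reach Temur's range. Each also uses $\varepsilon$-removal.

| Source | Range in $\mathbb R^6$ | Main tools |
|---|---|---|
| Temur [Te] | $p>18/7-2/735$ | [BCT], a multiscale expansion of the argument of [BG], Wolff's Kakeya maximal theorem |
| Guth [G]; Guth–Hickman–Iliopoulou [GHI] for general $S$ | $p>5/2$ | polynomial partitioning, transverse equidistribution, decoupling [BD] |
| Wang–Wu [WW] | $p>930/367$ | refined decoupling [GIOW], a Katz–Tao incidence estimate |
| X. Wang [XW], for the paraboloid | $p>5/2$ | refined decoupling, two-ends hairbrush and multilinear Kakeya estimates |

A recent preprint of OpenAI [O] announces the local smoothing conjecture in all dimensions. As reported in [C, XW], it gives the full range $p>12/5$ for the sphere and the paraboloid. I have not examined that proof.

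### What is new

The contribution here is the proof; the exponent is not a record. The new ingredient is a scale-invariant inequality, Proposition 3. Let $F$ be the extension of a bounded function at scale $\delta^{-2}$, and let $W$ be the sum of the absolute values of its wave packets. Up to small powers of $\delta$, the inequality reads
$$\int |F|^{8/3}\,W^{-1/6}\lesssim1.$$

A greedy choice of bushes assigns one time to each wave packet. Near that time, the packet is handled by induction. The remaining packets satisfy $W\lesssim\delta^{5/2}$, because two points determine a line. For these packets we get $\int|F|^{8/3}\lesssim\delta^{5/12}$, while Plancherel gives $\int|F|^2\lesssim\delta^{-2}$. The two bounds balance at $p=74/29$.

Compared with [Te], this removes Wolff's theorem, the multiscale expansion with its products of auxiliary weights, the three separate pigeonholing and interpolation arguments, and $\varepsilon$-removal. The other proofs in the table rest on [BD], whose proof already uses [BCT] and a Bourgain–Guth induction, followed by a further multiscale iteration.

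Several ideas are borrowed. The broad–narrow argument and the slicing in Section 3 come from [BG] and [B2]. Carrying overlap information through that induction is in the spirit of [GIOW]. Bush removal is from [B1], and the near/far splitting is from [Wo]. Interpolating the far part with $L^2$ follows [WW]. Discarding margins to get an induction constant close to $1$ is from [Ta]. Everything needed from these sources is proved below.

## 2. Preliminaries

Write $e(s)=e^{2\pi is}$ and $z=(x,t)\in\mathbb R^5\times\mathbb R$. The *spectrum* of a function is the support of its Fourier transform.

### Phases and caps

A *phase* is a smooth function $\phi:\mathbb R^5\to\mathbb R$ with
$$\phi(0)=0,\quad\nabla\phi(0)=0,\quad A^{-1}I\le D^2\phi\le AI,\quad |D^m\phi|\le A_m\ \ (m\ge3).$$
The constants $A,A_m$ are fixed, and implicit constants may depend on them. The map $\nabla\phi$ is a bi-Lipschitz bijection of $\mathbb R^5$.

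After a rigid motion, each small piece of $S$ lies in the graph of a phase. Indeed, write it as a graph over a tangent plane, and cut off the remainder in the second-order Taylor expansion outside a small ball.

For dyadic $\delta\le1$, the *$\delta$-caps* are the $\delta^{-5}$ cubes of side $\delta$ partitioning $[-\frac12,\frac12]^5$. For a $\delta$-cap $\theta$ with centre $c_\theta$, put
$$u_\theta=\nabla\phi(c_\theta),\qquad L_\theta(x,t)=\big(\delta(x+tu_\theta),\ \delta^2t\big),$$
$$P_\theta=\{(\xi,s):\xi\in2\theta,\ |s-\phi(\xi)|\le\delta^2\}.$$
The function $\phi_\theta(\xi)=\delta^{-2}\big(\phi(c_\theta+\delta\xi)-\phi(c_\theta)-\delta u_\theta\cdot\xi\big)$ is again a phase, and
$$z\cdot\big(c_\theta+\delta\xi,\ \phi(c_\theta+\delta\xi)\big)=z\cdot\big(c_\theta,\phi(c_\theta)\big)+L_\theta z\cdot\big(\xi,\phi_\theta(\xi)\big).\tag{1}$$

### Independence

Call points $u_1,\dots,u_k$, with $k\le5$, *$h$-independent* if
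$$\Big|\sum\lambda_iu_i\Big|\ge h\max|\lambda_i|\qquad\text{whenever }\sum\lambda_i=0.$$
Equivalently, each point is at distance at least $h$ from the affine hull of the others. Moving each point by at most $h/10$ leaves them $h/2$-independent.

**Lemma 2.** *Let $1\le\ell\le4$. A nonempty finite set in $\mathbb R^5$ with no $h$-independent $(\ell+1)$-tuple lies within distance $h$ of an affine $(\ell-1)$-plane through one of its points.*

*Proof.* Choose $\ell$ of the points spanning a simplex of maximal $(\ell-1)$-volume. If this volume is zero, the whole set lies in such a plane. Otherwise, suppose some point is at distance more than $h$ from their affine hull. Adjoin it to form an $\ell$-simplex. The opposite face is the largest face, so every altitude exceeds $h$. This is a contradiction. ∎

### The quoted theorem

**Multilinear restriction** ([BCT, Theorem 1.16 and Section 5]; see also [Be, Theorems 1.1 and 1.2]). *Let $2\le k\le n$ and $q=2/(k-1)$. Let $\psi$ be smooth on $\mathbb R^{n-1}$, and put $E_\psi g(x,t)=\int e(x\cdot\xi+t\psi(\xi))g(\xi)\,d\xi$. Let $U_1,\dots,U_k$ be bounded sets such that any unit normals $n_i$ to the graph of $\psi$ over $U_i$ satisfy $|n_1\wedge\dots\wedge n_k|\ge c>0$. Then for $g_i\in L^2(U_i)$, $R\ge1$ and $\varepsilon>0$,*
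$$\int_{B(0,R)}\prod_{i=1}^k|E_\psi g_i|^q\lesssim R^\varepsilon\prod_{i=1}^k\|g_i\|_2^q.$$
*The constant depends only on $n,c,\varepsilon$, a ball containing the $U_i$, and bounds for the derivatives of $\psi$ near that ball.*

The hypothesis holds with $c\gtrsim h^{k-1}$ if $\nabla\psi(\xi_1),\dots,\nabla\psi(\xi_k)$ are $h$-independent for all $\xi_i\in U_i$.

We use the usual thickened form of this theorem. If $G_i\in L^2(\mathbb R^n)$ has spectrum in $\{(\xi,s):\xi\in U_i,\ |s-\psi(\xi)|\lesssim1/R\}$, then
$$\int_{\mathbb R^n}\prod_{i=1}^k|G_i|^q\lesssim R^\varepsilon\prod_{i=1}^k\big(R^{-1/2}\|G_i\|_2\big)^q.\tag{2}$$
To deduce it, expand
$$G_i=\sum_{m\ge0}\frac{(2\pi it/R)^m}{m!}E_\psi g_{i,m},\qquad g_{i,m}(\xi)=\int(Rs)^m\widehat{G_i}(\xi,\psi(\xi)+s)\,ds.$$
Here $\|g_{i,m}\|_2\lesssim C^mR^{-1/2}\|G_i\|_2$. Since $\|\cdot\|_q^{\min(1,q)}$ is subadditive, we get (2) with the integral restricted to the $R$-cube centred at $0$, and by translation to any $R$-cube $B$. Apply this to $\zeta_BG_i$, where $\zeta_B$ is a Schwartz cutoff adapted to $B$ with spectrum in $B(0,1/R)$. Then sum over a tiling by cubes $B$, using Hölder's inequality and $kq\ge2$. The enlargement of the spectra is harmless for large $R$. For bounded $R$, (2) follows from Hölder's and Bernstein's inequalities.

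### Local constancy

If $G$ is bounded on $\mathbb R^6$ with spectrum in a ball of radius $O(1/K)$, then for $q,N>0$ we have Peetre's inequality
$$\Big(\sup_y\frac{|G(z+y)|}{(1+|y|/K)^N}\Big)^q\lesssim_{q,N}K^{-6}\int\frac{|G(z+y)|^q}{(1+|y|/K)^{Nq}}\,dy.\tag{3}$$
Indeed, after modulation and scaling, $K=1$ and $G=G*\gamma$ for a fixed Schwartz function $\gamma$. Hölder's inequality then gives (3) for $q\ge1$. For $q<1$, use the case $q=1$ and bound the integrand by its $q$th power times the $(1-q)$th power of the supremum.

## 3. The weighted inequality

Fix $N\ge20$. For each $\delta$-cap $\theta$, let $F_\theta\in L^2(\mathbb R^6)$ have spectrum in $P_\theta$. Put
$$W_\theta(z)=\sup_y\frac{|F_\theta(z+y)|}{(1+|L_\theta y|)^N},\qquad F=\sum_\theta F_\theta,\qquad W=\sum_\theta W_\theta.$$
For a larger cap $\tau$, let $F_\tau$ and $W_\tau$ be the corresponding sums over $\theta\subset\tau$. We interpret $0/0$ as $0$.

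**Proposition 3.** *For every $\varepsilon>0$,*
$$\int_{\mathbb R^6}|F|^{8/3}W^{-1/6}\lesssim_{\varepsilon,N}\delta^{5/4-\varepsilon}\sum_\theta\|F_\theta\|_2^{5/2}.$$

*Proof.* Let $\Lambda(\delta)$ be the best constant, over all phases and all families $(F_\theta)$, in
$$\int|F|^{8/3}W^{-1/6}\le\Lambda(\delta)\,\delta^{5/4}\sum_\theta\|F_\theta\|_2^{5/2}.$$
Since $|F|\le W$, the left side is at most $\int|F|^{5/2}\lesssim\|F\|_2^{5/2}$. Hence $\Lambda(\delta)\lesssim\delta^{-5/2}$.

**Step 1: rescaling.** Let $\tau$ be a $1/K$-cap, with $K\delta\le1$. By (1), for $\theta\subset\tau$ we can write $F_\theta$ as a common modulation of $F'_{\theta'}\circ L_\tau$. Here $(F'_{\theta'})$ is a family at scale $K\delta$ for the phase $\phi_\tau$. Since $L_\theta=L_{\theta'}L_\tau$, we have $W_\theta=W'_{\theta'}\circ L_\tau$. As $\det L_\tau=K^{-7}$ and $7+\frac54-\frac{35}4=-\frac12$,
$$\int|F_\tau|^{8/3}W_\tau^{-1/6}\le K^{-1/2}\Lambda(K\delta)\,\delta^{5/4}\sum_{\theta\subset\tau}\|F_\theta\|_2^{5/2}.\tag{4}$$

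**Step 2: five transverse caps.** Take dyadic constants $1=K_0\ll K_1\ll\dots\ll K_4$, to be chosen later, and assume $\delta\le1/K_4$. Put
$$N_\ell=(5-\ell)N,\qquad M_\ell G(z)=\sup_y|G(z+y)|\,(1+|y|/K_\ell)^{-N_\ell}.$$
These operators are sublinear, and $M_{\ell-1}G\le M_\ell G$.

Call a tuple of $1/K_\ell$-caps *transverse* if the points $u_\tau$ are $40A/K_\ell$-independent. Define
$$B_\ell=\max_{(\tau_0,\dots,\tau_\ell)}\ \min_iM_\ell F_{\tau_i},\qquad J_\ell=\int B_\ell^{8/3}W^{-1/6}.$$
The maximum is over transverse $(\ell+1)$-tuples of $1/K_\ell$-caps. A single cap is transverse, so $B_0\ge|F|$. It therefore suffices to bound $J_0$.

We first bound $J_4$. Since $|L_\theta y|\lesssim\delta|y|\le|y|/K_4$, we have $B_4\lesssim W$. Thus
$$J_4\lesssim\int B_4^{5/2}\le\sum_{\text{transverse}}\int\prod_{i=0}^4(M_4F_{\tau_i})^{1/2}.$$
Apply (3) with $q=1/2$ to each factor. Then apply (2), with $n=6$, $k=5$ and $R=\delta^{-2}$, to the resulting translates of the $F_{\tau_i}$. Orthogonality and Hölder's inequality give
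$$J_4\lesssim_{K_4}\delta^{5/2-\varepsilon}\Big(\sum_\theta\|F_\theta\|_2^2\Big)^{5/4}\le\delta^{5/4-\varepsilon}\sum_\theta\|F_\theta\|_2^{5/2}.\tag{5}$$

**Step 3: caps near a plane.** Fix $1\le\ell\le4$, and write $K=K_\ell$ and $K'=K_{\ell-1}$. Below, $\tau$ denotes a $1/K$-cap and $\alpha$ a $1/K'$-cap.

Let $Q$ be a cube of side $K$ with centre $z_Q$. Each of $M_\ell F_\tau$, $B_\ell$, $W_\tau$ and $W$ varies by at most a bounded factor on $Q$. Put
$$a_\tau=M_\ell F_\tau(z_Q),\qquad\mathcal S=\{\tau:a_\tau>B_\ell(z_Q)\},$$
$$a=\Big(\sum_{\tau\in\mathcal S}a_\tau^2\Big)^{1/2},\qquad G_\alpha=\sum_{\tau\in\mathcal S,\ \tau\subset\alpha}F_\tau.$$
By the definition of $B_\ell$, the set $\mathcal S$ contains no transverse $(\ell+1)$-tuple. By Lemma 2, the points $u_\tau$ with $\tau\in\mathcal S$ lie within $O(1/K)$ of a plane $u+\Pi$. Here $\Pi$ is a subspace of dimension $\ell-1$, and $|u|\lesssim1$. In particular,
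$$\#\mathcal S\lesssim K^{\ell-1}\le K^3.$$

We claim that for every transverse tuple $\alpha_1,\dots,\alpha_\ell$,
$$\frac1{|Q|}\int_Q\min_i(M_{\ell-1}G_{\alpha_i})^{8/3}\lesssim_{K'}K^\varepsilon a^{8/3}.\tag{6}$$
For $\ell=1$ this is clear, since $\#\mathcal S\lesssim1$. For $\ell\ge2$, put $q=2/(\ell-1)$. We shall apply (2) on translates of the $\ell$-plane
$$V=\{(w-tu,\ t):w\in\Pi,\ t\in\mathbb R\}.$$

Let $\pi$ be the orthogonal projection onto $\Pi$, and let $Z=(\nabla\phi)^{-1}(u+\Pi)$. For $\omega\in\Pi$, define
$$\psi(\omega)=\min_{\pi\xi=\omega}\big(\phi(\xi)-u\cdot\xi\big).$$
By strict convexity, the minimizer is the unique $\xi\in Z$ with $\pi\xi=\omega$. By the implicit function theorem, $\psi$ is smooth, with uniform derivative bounds on bounded sets, and
$$\nabla\psi(\pi\xi)=\nabla\phi(\xi)-u\qquad(\xi\in Z).$$
Moreover, $\pi$ is bi-Lipschitz on $Z$, because for $\xi,\xi'\in Z$,
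$$A^{-1}|\xi-\xi'|^2\le\big(\nabla\phi(\xi)-\nabla\phi(\xi')\big)\cdot\pi(\xi-\xi')\le A|\xi-\xi'|\,|\pi\xi-\pi\xi'|.$$

For $\tau\in\mathcal S$, choose $\xi_\tau\in Z$ within $O(1/K)$ of $c_\tau$. Fix a Schwartz function $\zeta$ on $\Pi\times\mathbb R$ with compact spectrum and $|\zeta|\ge1$ on a sufficiently large ball. For $z_0\in Q$ and $y\in\mathbb R^6$, consider
$$(w,t)\longmapsto\zeta\big((w,t)/K\big)\,F_\tau\big(z_0+y+(w-tu,t)\big).$$
This function has $L^2$ norm $\lesssim K^{\ell/2}a_\tau(1+|y|/K)^{N_\ell}$. Restriction to the plane sends a frequency $(\xi,s)$ to $(\pi\xi,\ s-u\cdot\xi)$. So its spectrum lies in a ball of radius $O(1/K)$ about $(\pi\xi_\tau,\psi(\pi\xi_\tau))$.

These balls have bounded overlap, so the functions are almost orthogonal as $\tau$ varies. If $\tau\subset\alpha_i$ and $K/K'$ is large, then $|\nabla\psi+u-u_{\alpha_i}|\le4A/K'$ on the projection of the ball to $\Pi$. Hence (2) applies, with $n=k=\ell$ and $R=K$, to the sums over $\tau\in\mathcal S$, $\tau\subset\alpha_i$. Since $(\ell-1)q/2=1$, it gives, for any $y_1,\dots,y_\ell\in\mathbb R^6$,
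$$\int_{Q\cap(z_0+V)}\prod_i|G_{\alpha_i}(z+y_i)|^q\lesssim_{K'}K^{\ell+\varepsilon}a^{\ell q}\prod_i(1+|y_i|/K)^{N_\ell q}.$$
Integrate over the translates of $V$, and use (3) at scale $K'$ on each factor. The integrals in $y_i$ converge because $(N_{\ell-1}-N_\ell)q=Nq>6$. We obtain
$$\frac1{|Q|}\int_Q\prod_i(M_{\ell-1}G_{\alpha_i})^q\lesssim_{K'}K^\varepsilon a^{\ell q}.$$
Since $\ell q\ge8/3$, Hölder's inequality proves (6).

**Step 4: closing the induction.** Each cap outside $\mathcal S$ has $a_\tau\le B_\ell(z_Q)$. So on $Q$,
$$M_{\ell-1}F_\alpha\le M_{\ell-1}G_\alpha+CK^5B_\ell(z_Q).$$
Summing (6) over the $O_{K'}(1)$ transverse tuples therefore gives
$$\frac1{|Q|}\int_QB_{\ell-1}^{8/3}\le C(K')K^\varepsilon a^{8/3}+CK^{14}B_\ell(z_Q)^{8/3}.\tag{7}$$
The weight enters through Hölder's inequality with exponents $8,8,\frac43$:
$$a^{8/3}\le(\#\mathcal S)^{1/6}\,W(z_Q)^{1/6}\sum_\tau a_\tau^{8/3}W_\tau(z_Q)^{-1/6}.$$
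Here $(\#\mathcal S)^{1/6}\lesssim K^{1/2}$. Multiply (7) by $|Q|\,W(z_Q)^{-1/6}$ and sum over a tiling by cubes $Q$. This gives
$$J_{\ell-1}\le C(K')K^{1/2+\varepsilon}\sum_\tau\int(M_\ell F_\tau)^{8/3}W_\tau^{-1/6}+CK^{14}J_\ell.\tag{8}$$

We may replace $M_\ell F_\tau$ by $|F_\tau|$ in (8). This follows from (3) with $q=8/3$ and the bound $W_\tau(z+y)\lesssim(1+|y|/K)^NW_\tau(z)$. The factor $K^{1/2}$ in (8) then cancels the factor $K^{-1/2}$ in (4). Using (8) for $\ell=1,2,3,4$, followed by (5), we get
$$\Lambda(\delta)\le\sum_{\ell=1}^4C_\ell K_\ell^\varepsilon\,\Lambda(K_\ell\delta)+C_5\,\delta^{-\varepsilon}.$$
Among the scales, $C_\ell$ depends only on $K_0,\dots,K_{\ell-1}$.

Choose $K_1,\dots,K_4$ in turn so large that $C_\ell K_\ell^{-\varepsilon}\le1/8$. Take $D\ge2C_5$ such that $\Lambda(\delta)\le D$ for $\delta>1/K_4$. Induction on dyadic $\delta$ gives $\Lambda(\delta)\le D\delta^{-2\varepsilon}$. Since $\varepsilon$ is arbitrary, the proposition follows. ∎

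## 4. Bushes

**Lemma 4.** *Consider a countable family of sets $T\subset\mathbb R^6$ with coefficients $b_T$ satisfying $\sum|b_T|^2\lesssim1$. Let $\nu\ge2$, $\mu\ge1$ and $d>0$. Suppose that:*

- *each point lies in at most $\nu$ of the sets;*
- *any two points whose $t$-coordinates differ by at least $d$ lie together in at most $\mu$ of the sets.*

*Then there are times $t_T$ such that, for every $z=(x,t)$,*
$$\sum_{T\ni z,\ |t-t_T|\ge d}|b_T|\lesssim\mu\log\nu.$$

*Proof.* Normalize so that $\sum|b_T|^2\le1$. For $j\ge0$, the class of sets with $2^{-j-1}<|b_T|\le2^{-j}$ has at most $4^{j+1}$ members.

As long as some point lies in more than $2^j$ remaining members of this class, remove those members as a *bush*. Assign to each of them the $t$-coordinate of that point. At most $4\cdot2^j$ bushes are removed. Assign arbitrary times to all sets that are never removed.

For a given $z$, the sum contains at most $\mu$ members of each bush and at most $2^j$ unremoved members of the class. So each class contributes at most $5\mu$. The classes with $2^j>\nu$ together contribute at most $1$. ∎

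## 5. Proof of Theorem 1

By the trivial $L^\infty$ bound, we may assume $74/29<p<8/3$. Fix a phase $\phi$ and a function $\beta\in C_c^\infty((-\frac14,\frac14)^5)$ with $0\le\beta\le1$ and $\beta=1$ near $0$. Put $Ef=E_\phi(\beta f)$. After splitting $S$ into finitely many small pieces, it suffices to prove
$$\|Ef\|_p^p\lesssim\|f\|_2^2\qquad\text{when }|f|\le1.$$

For dyadic $\delta\le1/2$, call $f\in L^2(\mathbb R^5)$ *$\delta$-bounded* if $\int_\theta|f|^2\le|\theta|$ for every dyadic cube $\theta$ of side $\delta$. Let $\Gamma(\delta)$ be the best constant in
$$\|Ef\|_{L^p(\mathbb R^5\times J)}\le\Gamma(\delta)\,\|f\|_2^{2/p},$$
over all $\delta$-bounded $f$ and all intervals $J$ of length $\delta^{-2}$. For such $f$ we have $|Ef|\le1$, so Plancherel in $x$ gives $\Gamma(\delta)^p\le\delta^{-2}$.

If $|f|\le1$, then $f$ is $\delta$-bounded for every $\delta$. It therefore suffices to show that $\Gamma$ is bounded.

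Put $\kappa=(29p-74)/8>0$ and $\eta=\kappa/11$. Let $\rho$ be the power of $2$ in $[\delta^{-\eta},2\delta^{-\eta})$. We shall prove that, for all sufficiently small $\delta$,
$$\Gamma(\delta)\le(1+C/\rho)\,\Gamma(\rho\delta)+C/\rho.\tag{9}$$
This gives $1+\Gamma(\delta)\le(1+C\delta^\eta)(1+\Gamma(\rho\delta))$. Iteration passes through distinct dyadic scales, and $\prod_{j\ge1}(1+C2^{-j\eta})<\infty$. So (9) proves the theorem.

Fix a $\delta$-bounded $f$. Multiplying $f$ by a suitable $e(t_0\phi)$, we may assume $J=[0,\delta^{-2}]$.

### Wave packets

Choose a real $\chi\in C_c^\infty((-1,1)^5)$ with $\sum_{m\in\mathbb Z^5}\chi(\xi-m)^2=1$. For a dyadic $\delta$-cube $\theta$ and $v\in\frac12\mathbb Z^5$, write $T=(\theta,v)$ and set
$$g_T(\xi)=(2\delta)^{-5/2}\,\chi\Big(\frac{\xi-c_\theta}\delta\Big)\,e\Big(-v\cdot\frac{\xi-c_\theta}\delta\Big),\qquad b_T=\langle f,g_T\rangle.$$
Parseval's identity on $2\theta$ gives
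$$\sum_v|b_{\theta,v}|^2=\int\chi\Big(\frac{\xi-c_\theta}\delta\Big)^2|f(\xi)|^2\,d\xi\lesssim\delta^5.\tag{10}$$
Thus $f\mapsto(b_T)$ is an isometry. Taking its adjoint, we get
$$f=\sum_Tb_Tg_T,\qquad\Big\|\sum_{T\in\mathbb T}b_Tg_T\Big\|_2^2\le\sum_{T\in\mathbb T}|b_T|^2\quad\text{for every set }\mathbb T.\tag{11}$$
If $\theta$ is not a cap, then $Eg_T=0$. We discard those $T$, after which $\sum|b_T|^2\lesssim1$.

Fix a Schwartz function $\zeta$ on $\mathbb R$ with spectrum in $[-1,1]$ and $|\zeta|\ge1$ on $[0,1]$. By (1),
$$|\zeta(\delta^2t)Eg_T(z)|=(\delta/2)^{5/2}\,\big|\Phi_\theta\big(L_\theta z-(v,0)\big)\big|,$$
where $\widehat{\Phi_\theta}(\xi,s)=\chi(\xi)\beta(c_\theta+\delta\xi)\widehat\zeta(s-\phi_\theta(\xi))$. The functions $\Phi_\theta$ are uniformly Schwartz. So, for a fixed $N\ge20+5/\eta$,
$$|\zeta(\delta^2t)Eg_T(z)|\lesssim\delta^{5/2}\big(1+|L_\theta z-(v,0)|\big)^{-N}.\tag{12}$$

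Identify $T$ with the tube $\{z:|L_\theta z-(v,0)|\le\rho\}$, and put $d=\rho^{-3}\delta^{-2}$. A point lies in $O(\rho^5)$ tubes for each $\theta$. If $(x,t)$ and $(x',t')$ lie in $T$ and $|t-t'|\ge d$, then
$$\Big|u_\theta+\frac{x-x'}{t-t'}\Big|\le\frac{2\rho}{\delta d}=2\rho^4\delta.$$
This allows only $O(\rho^{20})$ caps $\theta$. Hence Lemma 4 applies with $\nu\lesssim\rho^5\delta^{-5}$ and $\mu\lesssim\rho^{25}$. Let $t_T$ be the times it provides.

### Splitting into near and far parts

Partition $\mathbb R$ into intervals $I$ of length $(\rho\delta)^{-2}=\rho d$. Only $O(\rho^2)$ of them meet $J$, and we consider only these. Put
$$X_I=\{(x,t):t\in I\cap J,\ \operatorname{dist}(t,\partial I)\ge d\},\qquad f_I=\sum_{t_T\in I}b_Tg_T.$$
Under a random translation of the partition, a given time lies within $d$ of an endpoint with probability $2/\rho$. So we may choose the partition such that
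$$(1-2/\rho)\int_{\mathbb R^5\times J}|Ef|^p\le\sum_I\int_{X_I}|Ef|^p.\tag{13}$$
On $X_I$ we write $Ef=Ef_I+E(f-f_I)$.

### The near part

Let $\theta'$ be a dyadic cube of side $\rho\delta$. Every $g_T$ that does not vanish on $\theta'$ is supported in the concentric cube $\theta''$ of side $(\rho+4)\delta$. This is a union of dyadic $\delta$-cubes. By (10) and (11),
$$\int_{\theta'}|f_I|^2\le\int_{\theta''}|f|^2\le(1+4/\rho)^5|\theta'|.$$
Thus $(1+4/\rho)^{-5/2}f_I$ is $\rho\delta$-bounded. Each $t_T$ lies in at most one interval $I$, so $\sum_I\|f_I\|_2^2\le\|f\|_2^2$. Therefore
$$\sum_I\int_{X_I}|Ef_I|^p\le(1+C/\rho)\,\Gamma(\rho\delta)^p\,\|f\|_2^2.\tag{14}$$

### The far part

Fix $I$ and put
$$F_\theta=\zeta(\delta^2t)\sum_{T=(\theta,v):\ t_T\notin I}b_T\,Eg_T.$$
Then $F_\theta$ has spectrum in $P_\theta$, and $F=\sum_\theta F_\theta$ satisfies $|F|\ge|E(f-f_I)|$ on $X_I$. By Plancherel, (10) and (11),
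$$\|F_\theta\|_2^2\lesssim\delta^3,\qquad\|F\|_2^2\lesssim\sum_\theta\|F_\theta\|_2^2\lesssim\delta^{-2}\|f\|_2^2.\tag{15}$$
In particular, $\delta^{5/4}\sum_\theta\|F_\theta\|_2^{5/2}\lesssim\|f\|_2^2$.

By (12), the weight of Section 3 satisfies
$$W(z)\lesssim\delta^{5/2}\sum_{t_T\notin I}|b_T|\,\big(1+|L_\theta z-(v,0)|\big)^{-N}.$$
Let $z\in X_I$. Every $T$ in this sum has $|t-t_T|\ge d$. By Lemma 4, the tubes containing $z$ contribute $O(\rho^{25}\log(1/\delta))$ to the sum. The other tubes contribute $O(\delta^{-5}\rho^{6-N})=O(1)$. Hence
$$W\lesssim\rho^{26}\delta^{5/2}\quad\text{on }X_I.$$
Proposition 3 with $\varepsilon=\eta$ now gives
$$\int_{X_I}|F|^{8/3}\lesssim(\rho^{26}\delta^{5/2})^{1/6}\,\delta^{-\eta}\,\|f\|_2^2\le\rho^6\delta^{5/12}\|f\|_2^2.$$

Write $p=2(1-\lambda)+\frac83\lambda$, so that $\lambda=\frac32(p-2)$ and $-2(1-\lambda)+\frac5{12}\lambda=\kappa$. Hölder's inequality and (15) give
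$$\int_{X_I}|F|^p\lesssim\rho^6\delta^\kappa\|f\|_2^2.$$
Since $\delta^\kappa\lesssim\rho^{-11}$ and there are $O(\rho^2)$ intervals,
$$\sum_I\int_{X_I}|E(f-f_I)|^p\lesssim\rho^{-3}\|f\|_2^2\le\rho^{-p}\|f\|_2^2.\tag{16}$$

Combining (13), (14) and (16) by Minkowski's inequality gives (9). This proves Theorem 1. ∎
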